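\documentclass[12pt,reqno]{amsart}
\usepackage[text={144mm,233mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{cited}{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title[Consecutive primes in doubly infinite tuples and in pairs]
{Consecutive primes in doubly infinite tuples\\ and in pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks, Freiberg and Turnage-Butterbaugh proved that every large admissible
tuple has an $m$-element subtuple that infinitely often represents $m$
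consecutive primes. Tao and Ziegler obtained a version in which the subtuple
is infinite. We show that, after passing to a sumset with boundedly many
summands, the subtuple can be made infinite in any finite number of prescribed
directions at once. In particular, there is a doubly infinite sequence
$(\delta_j)_{j\in\ZZ}$ every finite segment of which occurs infinitely often
as a run of consecutive prime gaps, and the primes may be taken in any reduced
residue class. These results are unconditional. We also prove that for $m=2$
the original theorem holds for every admissible pair, provided that the
Elliott--Halberstam estimate holds for the von Mangoldt and M\"obius functions
with moduli up to $x\exp(-(\log x)^{\varepsilon})$, for a small absolute
constant $\varepsilon>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A finite or infinite set of integers is \emph{admissible} if it omits a
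residue class modulo every prime. The prime $k$-tuple conjecture implies that
every finite admissible set has infinitely many translates consisting of
consecutive primes. Banks, Freiberg and Turnage-Butterbaugh
\cite[Theorem~1]{BFT} deduced the following approximation to this statement
from the work of Maynard \cite{May} and Tao.

\begin{cited}[Banks--Freiberg--Turnage-Butterbaugh]
For each $m\ge2$ there is a number $k_m$ with the following property. If
$\{b_1,\ldots,b_k\}$ is an admissible set with $k\ge k_m$ elements, and
$g\in\NN$ is coprime to $b_1\cdots b_k$, then the set has elements
$h_1<\cdots<h_m$ such that $gn+h_1,\ldots,gn+h_m$ are consecutive primes for
infinitely many $n\in\NN$.
\end{cited}

The case $m=2$, $g=1$ is due to Pintz \cite{Pin}, who used the method of Zhang
\cite{Zha}. In the underlying sieve problem, Polymath \cite[Theorem~3.2]{Pol}
reached $k_2=50$ unconditionally and $k_2=3$ on the generalized
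Elliott--Halberstam conjecture. Stadlmann \cite{Sta1} obtained the bound
$O(\e^{3.8075m})$ for large $m$; see \cite{Lew,Sta2} for more recent numerical
work. This note concerns the two ends of the theorem, $m=\infty$ and $m=2$.

The elements $h_1,\ldots,h_m$ above depend on $m$. To ask for a single choice
that serves for every $m$, fix coprime integers $a$ and $g\ge1$. Call
$\cH\subseteq\ZZ$ a \emph{limit pattern} if for every $L\in\NN$ there are
infinitely many $n\in\NN$ such that
\begin{equation}\label{eq:pattern}
 \{t\in[-L,L]\cap\ZZ: gn+a+t\text{ is prime}\}=\cH\cap[-L,L].
\end{equation}
If $h_1<\cdots<h_m$ are any successive elements of a limit pattern, then
$gn+a+h_1,\ldots,gn+a+h_m$ are consecutive primes for infinitely many $n$.
Tao and Ziegler \cite[Proposition~5.1]{TZ} proved, with $g=1$, that every
infinite admissible set contains an infinite limit pattern.

Their argument finds primes in a positive proportion of a sequence of blocks,
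with no control over which blocks these are. If the given set is unbounded
above and below, all the successful blocks may therefore lie on the same side
of the origin. Indeed, the parity heuristic (see \cite[\S8]{Pol}) suggests that
a sieve cannot place primes in both of two prescribed blocks. Our first theorem
gets around this difficulty by allowing sums of a bounded number of shifts.
Write $\Sigma_s(\cB)$ for the set of sums of at least one and at most $s$
elements of $\cB$, with repetitions allowed.

\begin{theorem}\label{thm:1}
Let $a$ and $g\ge1$ be coprime, and let $r,s\in\NN$ satisfy $(1-1/r)^s<1/4$.
Let $\cB_1,\ldots,\cB_r$ be infinite subsets of $g\ZZ$ with union $\cB$, and
suppose that $\Sigma_s(\cB)$ is admissible. Let $\psi:\cB\to[0,\infty)$ satisfy
$\psi(b)\to\infty$ as $|b|\to\infty$. Then there is a limit pattern
$\cH\subseteq\Sigma_s(\cB)$ such that, for every $i\in\{1,\ldots,r\}$,
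\[
 \cH\cap[b-\psi(b),\,b+\psi(b)]\ne\varnothing
 \qquad\text{for infinitely many }b\in\cB_i.
\]
In particular, if $\cB\subseteq g\ZZ$ is unbounded above and below and
$\Sigma_3(\cB)$ is admissible, then $\Sigma_3(\cB)$ contains a sequence
$\cdots<h_{-1}<h_0<h_1<\cdots$ such that, for every $m$, the numbers
\[
 gn+a+h_{-m},\ \ldots,\ gn+a+h_m
\]
are consecutive primes for infinitely many $n\in\NN$.
\end{theorem}

The case $r=s=1$ is the result of Tao and Ziegler. The sieve estimate that we
use combines their weights with the second moment argument of Banks, Freiberg
and Maynard \cite{BFM}, and it places primes in almost a quarter of the blocks.
The new step is an iteration. If Theorem~\ref{thm:1} were false, then from
families of blocks in which primes can occupy only a proportion $\rho$, we
could build a family in which they can occupy only about $(1-1/r)\rho$. After
$s$ steps this contradicts the sieve estimate. The argument relies on
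compactness and gives no bound for the $h_j$. The prime $k$-tuple conjecture
implies that $s=1$ is enough for every $r$, but we have not proved this.

Let $p_n$ be the $n$-th prime and put $d_n=p_{n+1}-p_n$. Our first corollary
says that the shifts of the sequence $(d_n)$ have limit points in $\NN^{\ZZ}$.
The theorem of Tao and Ziegler gives limit points in $\NN^{\NN}$.

\begin{corollary}\label{cor:1}
There is a sequence $(\delta_j)_{j\in\ZZ}$ of positive integers such that, for
every $m$, there are infinitely many $n$ with
\[
 d_{n+j}=\delta_j\qquad(-m\le j\le m).
\]
The set of such sequences has the cardinality of the continuum.
\end{corollary}

The strings of congruent primes in \cite[Corollary~3]{BFT} have gaps that are
bounded in terms of the length of the string. We can bound each gap in terms of
its distance from the middle, however long the string is.

\begin{corollary}\label{cor:2}
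Let $a$ and $g\ge1$ be coprime. There are constants $C_0,C_1,C_2,\ldots$,
depending only on $a$ and $g$, such that for every $m$ there are infinitely
many $n$ with
\[
 p_{n+j}\equiv a\bmod g\quad\text{and}\quad|p_{n+j}-p_n|\le C_{|j|}
 \qquad(-m\le j\le m).
\]
\end{corollary}

The two half-lines may be replaced by much sparser sets.

\begin{corollary}\label{cor:3}
Suppose that each of $T_1,\ldots,T_r\subseteq\ZZ$ contains arbitrarily long
intervals of integers. Then some limit pattern has infinite intersection with
every $T_i$.
\end{corollary}

We turn to $m=2$, where the best possible value is $k_2=2$. Here our result is
conditional; we make no unconditional improvement to any $k_m$. Put
\[
 E(x,q)=\max_{z\le x}\ \max_{(b,q)=1}
 \Biggl(\,\biggl|\sum_{\substack{n\le z\\ n\equiv b\bmod q}}\Lambda(n)
 -\frac{z}{\varphi(q)}\biggr|
 +\biggl|\sum_{\substack{n\le z\\ n\equiv b\bmod q}}\mu(n)\biggr|\,\Biggr),
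\]
where $z$ runs over positive real numbers.

\begin{theorem}\label{thm:2}
There is an absolute constant $\varepsilon>0$ such that, if
\begin{equation}\label{eq:EH}
 \sum_{q\le x\exp(-(\log x)^{\varepsilon})}E(x,q)\ll\frac{x}{(\log x)^4}
 \qquad(x\ge2),
\end{equation}
then the Banks--Freiberg--Turnage-Butterbaugh theorem holds with $k_2=2$. In
particular, \eqref{eq:EH} implies that every positive even number is infinitely
often the difference of two consecutive primes.
\end{theorem}

The hypothesis \eqref{eq:EH} is unproved, and its range of moduli is longer
than the range $q\le x^{1-\varepsilon}$ in the usual Elliott--Halberstam
conjecture. The known failures of such estimates \cite{FGHM} occur in the much
longer range $q\le x\exp(-O((\log\log x)^2))$.

The hypothesis involves only the distribution of $\Lambda$ and $\mu$
separately. By contrast, Murty and Vatwani \cite{MV} obtain twin primes by also
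assuming that the correlation $\Lambda(n)\mu(n+2)$ is equidistributed. That
Elliott--Halberstam hypotheses reduce the twin prime problem to a correlation
of M\"obius functions goes back to Bombieri \cite{Bom}; see Tao \cite{Tao}. Our
observation is that in the range \eqref{eq:EH} this correlation can be
estimated by a theorem of Tao and Ter\"av\"ainen \cite{TT}, which builds on
work of Pilatte \cite{Pil}. Their theorem is not a sieve estimate, so the
parity obstruction to $k_2=2$ described in \cite[\S8]{Pol} does not apply.

\section{Proofs}

Until the proof of Theorem~\ref{thm:2}, the coprime integers $a$ and $g$ are
fixed, and $\cX$ denotes the set of limit patterns. We regard $\cX$ as a subset
of $\{0,1\}^{\ZZ}$ with the product topology. For each $L$, the condition
imposed on $\cH$ depends only on $\cH\cap[-L,L]$, so $\cX$ is compact. It is
also invariant under translation by multiples of $g$.

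A \emph{system} is a finite family of pairwise disjoint finite sets
$B_1,\ldots,B_J\subseteq g\ZZ$, each with at least two elements, together with
weights $\pi_1,\ldots,\pi_J\ge0$ of sum $1$. We call the $B_j$ its
\emph{blocks} and their union its \emph{support}. The \emph{cost} of the system
and the \emph{score} of a set $A\subseteq\ZZ$ are, respectively,
\[
 \sum_{j=1}^J\frac1{\log|B_j|}
 \qquad\text{and}\qquad
 \sum_{j:\,A\cap B_j\ne\varnothing}\pi_j.
\]
The first lemma is a variant of \cite[Proposition~3.1]{TZ} and
\cite[\S4]{BFM}. We give a proof because we need both the constant $1/4$ and
blocks of unequal sizes.

\begin{lemma}\label{lem:sieve}
For every $\eta<1/4$ there is $c_0>0$ with the following property. If a system
has admissible support $S$ and cost at most $c_0$, then some $A\in\cX$ with
$A\subseteq S$ has score at least $\eta$.
\end{lemma}

\begin{proof}
Fix $L$ with $S\subseteq[-L,L]$. It is enough to find arbitrarily large
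$n\equiv a\bmod g$ such that $\{t\in[-L,L]:n+t\text{ is prime}\}$ is a subset of
$S$ with score at least $\eta$. Indeed, $S$ has only finitely many subsets, so
one of them then occurs infinitely often for arbitrarily large $L$, and this
subset belongs to $\cX$.

\emph{Step 1: divisor sums.}
Let $x\to\infty$, and put $W=\prod_{p\le\log\log\log x}p$ and $V=gW$. For large
$x$ these numbers have the same prime factors. Choose $b\equiv a\bmod g$ with
\[
 (b+h,V)=1\quad(h\in S),\qquad
 (b+t,V)>1\quad(|t|\le L,\ t\notin S).
\]
As in \cite{BFT}, we do this by assigning distinct fixed primes $q_t>2L+g$ to
the excluded integers $t$ and requiring $b\equiv-t\bmod q_t$. At primes dividing
$g$ we use $S\subseteq g\ZZ$, and at the remaining primes we use admissibility.
Let $\sum^*$ denote summation over $x<n\le2x$ with $n\equiv b\bmod V$. For these
$n$, the number $n+t$ is composite whenever $|t|\le L$ and $t\notin S$.

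For a nonzero real function $u\in C_c^\infty((0,\infty))$, let $\sigma(u)$ be
the largest point of its support, and put
\[
 \widetilde u(d)=\mu(d)\int_{\log d/\log x}^\infty u(t)\,dt,
 \qquad
 \lambda_u(n)=\sum_{d\mid n}\widetilde u(d).
\]
Thus $\lambda_u(p)=\int u$ for primes $p>x^{\sigma(u)}$. Write
$R=(\varphi(W)/W)\log x$. By \cite[Lemma~4.1]{Pol}, for $k$ fixed pairs of such
functions $u_i,v_i$ we have
\begin{equation}\label{eq:euler}
 \sum_{d_i,d_i'}\ \prod_{i=1}^k
 \frac{\widetilde u_i(d_i)\widetilde v_i(d_i')}{[d_i,d_i']}
 =\biggl(\prod_{i=1}^k\int u_iv_i+o(1)\biggr)R^{-k},
\end{equation}
where the numbers $[d_i,d_i']$ are restricted to be coprime to $W$ and to one
another. The same holds with denominators $\varphi([d_i,d_i'])$.

Put $Z=xV^{-1}R^{-|S|}$, let $\cP$ be the set of primes, and let $h_0\in S$.
Then
\begin{align}
 {\sum_n}^*\prod_{h\in S}\lambda_{u_h}(n+h)\lambda_{v_h}(n+h)
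 &=\biggl(\prod_{h\in S}\int u_hv_h+o(1)\biggr)Z,\label{eq:int}\\
 {\sum_n}^*1_{\cP}(n+h_0)\prod_{h\ne h_0}\lambda_{u_h}(n+h)\lambda_{v_h}(n+h)
 &=\biggl(\prod_{h\ne h_0}\int u_hv_h+o(1)\biggr)Z,\label{eq:prime}
\end{align}
provided that the sum of $\sigma(u_h)+\sigma(v_h)$ over the $h$ that occur is
less than $1/2$. For $g=1$ these are \cite[Theorems~3.5(i) and~3.6(i)]{Pol},
and the deduction from \eqref{eq:euler} is the same for any $g$. On expanding,
only the terms allowed in \eqref{eq:euler} survive, and
$q=\prod[d_h,d_h']\le x^{1/2-\kappa}$ for a fixed $\kappa>0$. In
\eqref{eq:int} the sum over $n$ is $x/(Vq)+O(1)$. In \eqref{eq:prime} it counts
primes in a reduced class modulo $Vq$. By the Bombieri--Vinogradov theorem and
the Cauchy--Schwarz inequality, we may replace it by
$(\pi(2x+h_0)-\pi(x+h_0))/(\varphi(V)\varphi(q))$, with total error
$O_B(x(\log x)^{-B})$ for every $B$. Finally, $\varphi(V)\log x=VR$.

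\emph{Step 2: the weight for one block.}
For compactly supported $f\in L^2([0,\infty)^k)$ define
\[
 I_0(f)=\int f^2,\quad
 I_1(f)=\sum_i\int\Bigl(\int f\,dt_i\Bigr)^2,\quad
 I_2(f)=\sum_{i\ne i'}\int\Bigl(\iint f\,dt_i\,dt_{i'}\Bigr)^2,
\]
where the outer integrals are over the remaining variables. Fix
$\delta\in(0,1/10)$ so small that
\begin{equation}\label{eq:delta}
 \Bigl(\delta+\frac{4(1+\delta)}{1-9\delta}\Bigr)^{-1}>\eta.
\end{equation}
We claim that for $k\ge k_0(\delta)$ there is a finite linear combination $f$
of products $\prod_iu_i(t_i)$, each with $\sum_i\sigma(u_i)<2$, such that
\begin{equation}\label{eq:f}
 I_0(f)=1,\qquad I_1(f)\ge\tfrac12\log k,\qquad
 I_2(f)\le(1+\delta)I_1(f)^2.
\end{equation}

The construction follows Maynard \cite{May}. Put $\alpha=(1-1/k)/(k\log k)$, and
let $\phi(t)=(k\log k)^{-1/2}t^{-1}$ on $[\alpha,k\alpha]$ and $\phi(t)=0$
elsewhere. For $k\ge8$ we have $k\alpha<1/2$ and
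\[
 \int\phi^2=1,\quad k\Bigl(\int\phi\Bigr)^2=\log k,\quad
 k\int t\phi^2=1,\quad k\int t^2\phi^2\le\frac1{(\log k)^2}.
\]
If $t_1,\ldots,t_k$ are independent with density $\phi^2$, then by Chebyshev's
inequality their sum is less than $3/2$ with probability at least
$1-4(\log k)^{-2}$. Hence $f_0=1_{t_1+\cdots+t_k<2}\prod_i\phi(t_i)$ satisfies
\[
 0<I_0(f_0)\le1,\qquad
 I_1(f_0)\ge\bigl(1-4(\log k)^{-2}\bigr)\log k,\qquad
 I_2(f_0)\le(\log k)^2.
\]
The three functionals are continuous on $L^2([0,2]^k)$. Linear combinations of
smooth products supported in boxes inside the open simplex
$\{t_i>0,\ \sum t_i<2\}$ are dense in $L^2$ of that simplex. Approximating $f_0$
by such a combination and normalizing gives \eqref{eq:f}.

\emph{Step 3: two moments.}
Take $c_0=\min(\delta^2/4,\,1/\log k_0)$, so that every block has at least $k_0$
elements. For the block $B_j$, take $f$ as above with $k=|B_j|$, index its
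variables by $B_j$, and set
\[
 f_j(t)=\theta_j^{-k/2}f(t/\theta_j),\qquad
 \theta_j=\frac{2}{\delta\log|B_j|}.
\]
This rescaling multiplies $I_0,I_1,I_2$ by $1,\theta_j,\theta_j^2$. Thus
$M_j=I_1(f_j)\ge1/\delta$ and $I_2(f_j)\le(1+\delta)M_j^2$. Write
\[
 \prod_jf_j=\sum_\nu c_\nu\prod_{h\in S}u_{\nu,h}(t_h),
 \qquad
 \lambda(n)=\sum_\nu c_\nu\prod_{h\in S}\lambda_{u_{\nu,h}}(n+h).
\]
For each $\nu$ we have $\sum_h\sigma(u_{\nu,h})\le2\sum_j\theta_j\le\delta$. By
\eqref{eq:int}, $\sum^*\lambda(n)^2\sim Z$. Choose $n$ at random from the range
of $\sum^*$, with probability proportional to $\lambda(n)^2$, and let $Y_j$ be
the number of primes in $n+B_j$. By \eqref{eq:prime},
$\mathbb{E}Y_j=M_j+o(1)$.

Choose $v\in C_c^\infty((0,1/4-2\delta))$ with $\int v=1$ and
$\int v^2\le4/(1-9\delta)$. For distinct $h,h'\in B_j$, let $\lambda'(n)$ be
obtained from $\lambda(n)$ by replacing the factors at $h$ and $h'$ with
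$\int u_{\nu,h}$ and $\int u_{\nu,h'}$. Then
\[
 1_{\cP}(n+h)1_{\cP}(n+h')\lambda(n)^2
 \le1_{\cP}(n+h)\lambda_v(n+h')^2\lambda'(n)^2.
\]
Since $2\delta+2\sigma(v)<1/2$, we may apply \eqref{eq:prime} to the right side.
Summing over $h$ and $h'$ gives
\[
 \mathbb{E}Y_j(Y_j-1)\le\frac{4I_2(f_j)}{1-9\delta}+o(1)
 \le\frac{4(1+\delta)}{1-9\delta}M_j^2+o(1).
\]
The probability that $Y_j\ge1$ is at least $(\mathbb{E}Y_j)^2/\mathbb{E}Y_j^2$,
which exceeds $\eta$ for large $x$ by \eqref{eq:delta}. The expected score
therefore exceeds $\eta$, and some $n\in(x,2x]$ has the required property.
\end{proof}

The next lemma allows us to cut a well separated finite piece out of a limit
pattern.

\begin{lemma}\label{lem:local}
For every finite $S\subseteq\ZZ$ there is $L\in\NN$, with $S\subseteq[-L,L]$,
such that whenever $A\in\cX$ and $A\cap[-L,L]\subseteq S$, we have
$A\cap S\in\cX$.
\end{lemma}

\begin{proof}
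If $\cH\subseteq S$ is not in $\cX$, then \eqref{eq:pattern} has only finitely
many solutions $n$ once $L$ is large enough. Choose $L$ large enough for all of
the finitely many such $\cH$, and so that $S\subseteq[-L,L]$. If $A$ is as in
the statement, then \eqref{eq:pattern} has infinitely many solutions for
$\cH=A\cap S$. Hence $A\cap S\in\cX$.
\end{proof}

We also need a standard consequence of Mazur's lemma.

\begin{lemma}\label{lem:mazur}
Let $\cK$ be a compact metric space, and let $F_\nu:\cK\to[0,1]$ be continuous
functions tending pointwise to $0$. For every $\delta>0$, some finite convex
combination of the $F_\nu$ is at most $\delta$ throughout $\cK$.
\end{lemma}

\begin{proof}
By the Riesz representation theorem and dominated convergence, $F_\nu\to0$
weakly in $C(\cK)$. The weak closure of a convex set equals its norm closure,
so $0$ is a uniform limit of convex combinations of the $F_\nu$.
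\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The last assertion follows from the first on taking $r=2$, $s=3$ and
$\psi(b)=|b|/2$, with $\cB_1$ and $\cB_2$ the nonnegative and negative parts of
$\cB$.

Suppose that the first assertion fails. Choose $\delta>0$ so that
$\rho=1-1/r+\delta$ satisfies $\rho^s<1/4$. We prove the following by induction
on $j=1,\ldots,s$.

\medskip\noindent
$(\ast_j)$\quad\emph{For every $c>0$ there is a system of cost at most $c$, with
support in $\Sigma_j(\cB)$, in which every limit pattern contained in the
support has score at most $\rho^j$.}
\medskip

\noindent
Since $\Sigma_s(\cB)$ is admissible, $(\ast_s)$ contradicts
Lemma~\ref{lem:sieve} with $\rho^s<\eta<1/4$. So the induction will complete the
proof.

Fix $j$ and $c$, and assume $(\ast_{j-1})$ if $j\ge2$. We first construct systems
$\cS_{\nu,i}$, for $\nu\in\NN$ and $1\le i\le r$, with pairwise disjoint
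supports $S_{\nu,i}\subseteq\Sigma_j(\cB)$. Writing $U$ for the union of all
these supports, we require that
\begin{enumerate}
\item[(a)] the cost of $\cS_{\nu,i}$ is at most $c\,2^{-\nu}/r$;
\item[(b)] each element of $S_{\nu,i}$ lies within $\psi(b)$ of some
$b\in\cB_i$ with $|b|\ge\nu$;
\item[(c)] every $A\in\cX$ with $A\subseteq U$ has score at most $\rho^{j-1}$
in $\cS_{\nu,i}$.
\end{enumerate}
We treat the pairs $(\nu,i)$ in lexicographic order, so that each has finitely
many predecessors.

If $j=1$, let $\cS_{\nu,i}$ consist of a single large block in
$\cB_i\setminus[-\nu,\nu]$, disjoint from the earlier blocks. All three
properties are then clear.

If $j\ge2$, use $(\ast_{j-1})$ to choose a system of cost at most
$c\,2^{-\nu}/r$. Let $S\subseteq\Sigma_{j-1}(\cB)$ be its support, and take $L$
from Lemma~\ref{lem:local}. Choose $b\in\cB_i$ such that $|b|\ge\nu$,
$\psi(b)\ge L$, and $[b-L,b+L]$ is disjoint from the corresponding intervals for
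all earlier pairs. Let $\cS_{\nu,i}$ be the translate of the chosen system by
$b$. Its support $b+S$ lies in $\Sigma_j(\cB)$, and (a) and (b) hold.

To verify (c), note that at the end of the construction all the intervals are
pairwise disjoint, so $U\cap[b-L,b+L]=b+S$. If $A\in\cX$ and $A\subseteq U$,
then $A-b\in\cX$ because $g\mid b$, and $(A-b)\cap[-L,L]\subseteq S$. By
Lemma~\ref{lem:local}, $(A-b)\cap S$ is a limit pattern. Its score in the chosen
system is therefore at most $\rho^{j-1}$, and this is also the score of $A$ in
$\cS_{\nu,i}$.

Now let $\cK=\{A\in\cX:A\subseteq U\}$, which is compact. Put $F_\nu(A)=1$ if $A$
meets every one of $S_{\nu,1},\ldots,S_{\nu,r}$, and $F_\nu(A)=0$ otherwise.
Each $F_\nu$ is continuous. If some $A\in\cK$ had $F_\nu(A)=1$ for infinitely
many $\nu$, then by (b) it would satisfy the conclusion of the theorem. Thus
$F_\nu\to0$ pointwise on $\cK$. By Lemma~\ref{lem:mazur} there are
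$\gamma_1,\ldots,\gamma_N\ge0$, of sum $1$, such that
\[
 \sum_{\nu\le N}\gamma_\nu F_\nu(A)\le\delta\qquad(A\in\cK).
\]

Form a system from all the blocks of the $\cS_{\nu,i}$ with $\nu\le N$,
multiplying the weights of $\cS_{\nu,i}$ by $\gamma_\nu/r$. By (a), its cost is
at most $c$. Let $A$ be a limit pattern contained in its support. For each
$\nu$, the set $A$ meets at most $r-1+F_\nu(A)$ of the supports $S_{\nu,i}$. By
(c), its score is at most
\[
 \sum_{\nu\le N}\frac{\gamma_\nu}{r}\bigl(r-1+F_\nu(A)\bigr)\rho^{j-1}
 \le\Bigl(1-\frac1r+\delta\Bigr)\rho^{j-1}=\rho^j.
\]
This proves $(\ast_j)$.
\end{proof}

For the corollaries we use the following observation. If $b_j$ is divisible by
$((j+1)^s)!$ for every $j\ge1$, then $\Sigma_s(\{b_1,b_2,\ldots\})$ is
admissible. Indeed, given a prime $p$, let $J\ge0$ be maximal with $(J+1)^s<p$.
Then $p\mid b_j$ for $j>J$, so the sums occupy at most $(J+1)^s<p$ classes
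modulo $p$.

\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
Put $b_j=(-1)^jg\,((j+1)^3)!$. For an infinite set $I\subseteq\NN$, apply the last
assertion of Theorem~\ref{thm:1} to $\cB=\{b_{2j-1},b_{2j}:j\in I\}$, and call
the resulting set $\cH_I=\{h_j:j\in\ZZ\}$. Then $\delta_j=h_{j+1}-h_j$ has the
property required in Corollary~\ref{cor:1}. Since $g\mid h_j$,
Corollary~\ref{cor:2} holds with $C_j=h_j-h_{-j}$.

To count the sequences we use an argument of Hamkins, as in
\cite[Corollary~5.2]{TZ}. Let $I$ run through a family of continuum many
infinite subsets of $\NN$ with pairwise finite intersections. Since
$|b_{j+1}|\ge7|b_j|$, a sum of at most three of the $b_j$ determines its
summands. The sets $\cH_I$ therefore have pairwise finite intersections, and so
they are distinct. A sequence $(\delta_j)$ determines $\cH_I$ up to translation,
so it arises from only countably many $I$.
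\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Take $s=2r$, so that $(1-1/r)^s\le\e^{-2}<1/4$. Choose nonzero multiples $b_j$ of
$g\,((j+1)^s)!$, increasing in absolute value, such that every integer in
$[b_j-j,b_j+j]$ lies in $T_i$ when $j\equiv i\bmod r$. Now apply
Theorem~\ref{thm:1} with $\cB_i=\{b_j:j\equiv i\bmod r\}$ and $\psi(b_j)=j$, and
note that $|b_j|-j\to\infty$.
\end{proof}

For Theorem~\ref{thm:2} we need the following unconditional estimate. It is the
non-pretentious case of \cite[Theorem~3.1]{TT}, with the parameter $\mathcal L$
there equal to $(\log X)^{1/5}$.

\begin{cited}[Tao--Ter\"av\"ainen]
There is an absolute constant $c\in(0,1)$ with the following property. Fix
$b,h,D\in\NN$, and let $X$ be large. Let $f_1,f_2$ be multiplicative functions
bounded in modulus by $1$, and suppose that
\begin{equation}\label{eq:nonpret}
 \sum_{p\le X^2}\frac{1-\operatorname{Re}
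 \bigl(f_1(p)\overline{\chi(p)}p^{-it}\bigr)}{p}\ge\frac15\log\log X
\end{equation}
for all $|t|\le X^2$ and all Dirichlet characters $\chi$ of modulus at most
$(\log X)^{1/125}$. Then
\[
 C(f_1,f_2;N):=\sum_{\substack{N<n\le2N\\ n\equiv b\bmod D}}f_1(n)f_2(n+h)
 \ll\frac{N}{(\log X)^{c}}
\]
for all $N\in[\sqrt X,X]$ outside a set $\mathcal E$ with
$\int_{\mathcal E}dN/N\ll(\log X)^{1-c}$. The implied constants do not depend on
$f_1$ or $f_2$.
\end{cited}

We use the notation $C(f_1,f_2;N)$ for arbitrary arithmetic functions, and put
\[
 \Gamma(f_1,f_2)=\frac1{\log X}\int_{\sqrt X}^X|C(f_1,f_2;N)|\,\frac{dN}{N^2}.
\]
Under the hypotheses of the theorem, $\Gamma(f_1,f_2)\ll(\log X)^{-c}$. For $t$
and $\chi$ as above, the Vinogradov--Korobov zero-free region gives
\[
 \sum_{\exp((\log X)^{3/4})\le p\le X^2}
 \frac{1+\operatorname{Re}(\chi(p)p^{it})}{p}\ge\frac14\log\log X-O(1);
\]
see \cite[(1.12)]{MRT}. Hence a function $f_1$ bounded by $1$ satisfies
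\eqref{eq:nonpret} for large $X$ if
\begin{equation}\label{eq:close}
 f_1(p)=-1+O(1/\log X)\qquad\bigl(p\ge\exp((\log X)^{3/4})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $\varepsilon=c/250$ and assume \eqref{eq:EH}. Let $b_1<b_2$ be an admissible
pair, so that $h=b_2-b_1$ is even, and let $g$ be coprime to $b_1b_2$. Put
$D=gh$, and choose a positive $b\equiv b_1\bmod g$ coprime to $D$. Then $b+h$ is
also coprime to $D$. It suffices to find infinitely many $n\equiv b\bmod D$ for
which $n$ and $n+h$ are consecutive primes. Implied constants may depend on
$b,h,D$.

Let $X\to\infty$, and put $\ell=2(\log X)^{\varepsilon}$. Fix a smooth function
$\beta:\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
For $y\in\{\ell,4\ell\}$ and $u>0$ define
\[
 H_y(u)=\beta\Bigl(\frac{\log u}{y}\Bigr)\log^+u,\qquad
 G_y(u)=\log^+u-H_y(u),
\]
where $\log^+u=\max(\log u,0)$. The function $H_y$ is supported on $[1,\e^{2y}]$
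and has total variation $O(\ell)$. The function $G_y$ vanishes for $u\le\e^y$ and
has total variation $O(\log X)$ on $(0,3X]$. Since $\Lambda=\mu*\log$, we have
$\Lambda=\Lambda_y^\sharp+\Lambda_y^\flat$ with $\Lambda_y^\sharp=\mu*G_y$ and
$\Lambda_y^\flat=\mu*H_y$. Thus, for $\sqrt X\le N\le X$,
\begin{equation}\label{eq:split}
 C(\Lambda,\Lambda;N)=C(\Lambda,\Lambda_\ell^\sharp;N)
 +C(\Lambda_{4\ell}^\sharp,\Lambda_\ell^\flat;N)
 +C(\Lambda_{4\ell}^\flat,\Lambda_\ell^\flat;N).
\end{equation}

\emph{The first term.}
Expand $\Lambda_\ell^\sharp(n+h)$ as a sum over $d\mid n+h$. Only
$d\le3N\e^{-\ell}$ with $(d,D)=1$ contribute. Since $h\mid D$, for each such $d$
the variable $n$ runs through a reduced class modulo $dD$. These moduli lie in
the range of \eqref{eq:EH} with $x=3N$. By partial summation,
\[
 C(\Lambda,\Lambda_\ell^\sharp;N)=\frac1{\varphi(D)}\int_N^{2N}
 \sum_{(d,D)=1}\frac{\mu(d)}{\varphi(d)}G_\ell\Bigl(\frac{t+h}{d}\Bigr)dt
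 +O\Bigl(\frac N{\log X}\Bigr).
\]
The series $\sum_{(d,D)=1}\mu(d)\varphi(d)^{-1}d^{-w}$ equals $1/\zeta(1+w)$
times an Euler product that converges absolutely for
$\operatorname{Re}w>-1/2$. The value of this product at $w=0$ is
\[
 \mathfrak S=\prod_{p\mid D}\frac p{p-1}
 \prod_{p\nmid D}\Bigl(1-\frac1{(p-1)^2}\Bigr),
\]
which is positive because $D$ is even. The classical zero-free region for
$\zeta$ therefore gives the standard estimates
\[
 \sum_{\substack{d\le z\\(d,D)=1}}\frac{\mu(d)}{\varphi(d)}
 \ll\frac1{(\log z)^2},\qquad
 \sum_{\substack{d\le z\\(d,D)=1}}\frac{\mu(d)}{\varphi(d)}\log\frac zd
 =\mathfrak S+O\Bigl(\frac1{\log z}\Bigr).
\]
The second estimate evaluates the contribution of $\log^+$ to $G_\ell$. The
contribution of $H_\ell$ involves only $d\ge N\e^{-2\ell}$, and by the first
estimate and partial summation it is $O(\ell/(\log X)^2)$ for each $t$. Hence
\begin{equation}\label{eq:first}
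 C(\Lambda,\Lambda_\ell^\sharp;N)
 =\frac{\mathfrak S}{\varphi(D)}N+O\Bigl(\frac N{\log X}\Bigr).
\end{equation}

\emph{The second term.}
Expanding both factors gives
\[
 \sum_{m\le\e^{2\ell}}H_\ell(m)\sum_{d\le2N\e^{-4\ell}}\mu(d)
 \sum_{\substack{N<km-h\le2N\\ km\equiv b+h\bmod D\\ km\equiv h\bmod d}}
 \mu(k)\,G_{4\ell}\Bigl(\frac{km-h}{d}\Bigr).
\]
The inner sum is empty unless $d$, $m$ and $D$ are pairwise coprime, again
because $h\mid D$. In that case $k\le3N/m$ runs through a reduced class modulo
$dD$, and $dD\le(3N/m)\e^{-\ell}$. Partial summation and \eqref{eq:EH}, with
$x=3N/m$, give
\begin{equation}\label{eq:second}
 C(\Lambda_{4\ell}^\sharp,\Lambda_\ell^\flat;N)
 \ll\ell\log X\sum_{m\le\e^{2\ell}}\frac{N}{m(\log X)^4}\ll\frac N{\log X}.
\end{equation}

\emph{The third term.}
Here we do not use \eqref{eq:EH}. Write
$\e^tt\beta(t)=\int\Phi(\xi)\e^{-i\xi t}\,d\xi$, where $\Phi$ is a fixed
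integrable function. Then
\[
 \Lambda_y^\flat(n)=y\int\Phi(\xi)f_{y,\xi}(n)\,d\xi,\qquad
 f_{y,\xi}(n)=\sum_{km=n}\mu(k)m^{-(1+i\xi)/y}.
\]
Consequently
\begin{equation}\label{eq:sup}
 \Gamma(\Lambda_{4\ell}^\flat,\Lambda_\ell^\flat)
 \ll\ell^2\sup_{\xi,\xi'}\Gamma(f_{4\ell,\xi},f_{\ell,\xi'}).
\end{equation}
Each $f=f_{y,\xi}$ is multiplicative, with $f(p^j)=p^{-(j-1)w}(p^{-w}-1)$ for
$w=(1+i\xi)/y$. It need not be bounded by $1$, so we decompose it further.

Put $\theta=1/(4\ell)$ and $\alpha(n)=\sum_{p\mid n}p^{-\theta}$. Since
$|f(p^j)|\le1+p^{-\theta}$, we have $|f(n)|\le\e^{\alpha(n)}$. The inequality
$\e^{3u}\le1+20u$ for $0\le u\le1$ gives
\begin{equation}\label{eq:moment}
 \sum_{n\le3N}\e^{3\alpha(n)}\le3N\prod_p\bigl(1+20p^{-1-\theta}\bigr)
 \le3N\zeta(1+\theta)^{20}\ll N\ell^{20}.
\end{equation}
Let $T=(c/5)\log\log X$ and $f^*(n)=f(n)\beta(\alpha(n)/T)$. Then
\[
 |f|,\,|f^*|\le\e^{3\alpha/2},\qquad|f-f^*|\le\e^{-T/2}\e^{3\alpha/2}.
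\]
For $f_1=f_{4\ell,\xi}$ and $f_2=f_{\ell,\xi'}$, the Cauchy--Schwarz inequality
and \eqref{eq:moment} now show that
\begin{equation}\label{eq:trunc}
 \Gamma(f_1,f_2)\le\Gamma(f_1^*,f_2^*)+O(\e^{-T/2}\ell^{20}).
\end{equation}

Next write $\e^t\beta(t/T)=\int\Psi(\tau)\e^{i\tau t}\,d\tau$. The trivial bound
and two integrations by parts give $\Psi(\tau)\ll\e^{2T}/(1+\tau^2)$. We have
\[
 f^*(n)=\int\Psi(\tau)f^{(\tau)}(n)\,d\tau,\qquad
 f^{(\tau)}(n)=f(n)\e^{(i\tau-1)\alpha(n)}.
\]
Every $f^{(\tau)}$ is multiplicative and bounded by $1$. If
$p\ge\exp((\log X)^{3/4})$, then $p^{-\theta}\le(\log X)^{-2}$ for large $X$. So
$f^{(\tau)}$ satisfies \eqref{eq:close}, uniformly in $\xi$ and in
$|\tau|\le\log X$. By the Tao--Ter\"av\"ainen theorem,
\[
 \Gamma(f_1^{(\tau)},f_2^{(\tau')})\ll(\log X)^{-c}
 \qquad(|\tau|\le\log X,\ \tau'\in\RR).
\]
For $|\tau|>\log X$ we use the trivial bound $O(1)$. Integrating against
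$|\Psi(\tau)\Psi(\tau')|$ gives $\Gamma(f_1^*,f_2^*)\ll\e^{4T}(\log X)^{-c}$.
Together with \eqref{eq:sup} and \eqref{eq:trunc}, this yields
\[
 \Gamma(\Lambda_{4\ell}^\flat,\Lambda_\ell^\flat)
 \ll\ell^2(\log X)^{-c/5}+\ell^{22}(\log X)^{-c/10}=o(1),
\]
since $22\varepsilon<c/10$.

\emph{Conclusion.}
For each large $X$ there is thus some $N\in[\sqrt X,X]$ for which the third term
in \eqref{eq:split} is $o(N)$. By \eqref{eq:first} and \eqref{eq:second},
$C(\Lambda,\Lambda;N)\gg N$ for this $N$. Proper prime powers contribute $o(N)$.
Hence there are $\gg N/(\log N)^2$ integers $n\in(N,2N]$ with $n\equiv b\bmod D$
for which $n$ and $n+h$ are prime. By the upper bound sieve, only
$O(N/(\log N)^3)$ of them have a third prime between $n$ and $n+h$. Letting
$X\to\infty$ completes the proof.
\end{proof}

\end{document}
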